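\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title[Poincar\'e polynomials and singular components]{The Poincar\'e polynomial detects the singular components of Springer fibers for every Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be an irreducible component of the Springer fiber of a nilpotent endomorphism $u$. Fresse and Melnikov conjectured that $\K$ is smooth exactly when its Poincar\'e polynomial is palindromic, and proved this for $u^2=0$. We give two criteria for arbitrary $u$. First, $\K$ is smooth if and only if its Poincar\'e polynomial is palindromic and has no term of odd degree. Second, the conjecture holds as stated, with no assumption on odd degrees, whenever the cohomology of $\K$ is pure in even degrees. In that case a single linear relation between the Betti numbers characterizes smoothness. Both criteria extend to minuscule convolution fibers for all reductive groups. We do not settle the conjecture for components with impure even cohomology.
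\end{abstract}

\maketitle

\section{Introduction}

\subsection{Springer fibers and their singular components}
\label{intro}
Fix a nilpotent endomorphism $u$ of $V=\C^n$, with Jordan blocks of sizes $\lambda_1\geq\dots\geq\lambda_r$. The \emph{Springer fiber} $\F_u$ is the projective variety of complete flags $(V_0\subset\dots\subset V_n)$ all of whose members are stable under $u$. For a point of $\F_u$, the Jordan types of the restrictions $u_{|V_i}$ form a chain of Young diagrams, that is, a standard tableau of shape $\lambda$. Write $\F_u^T$ for the set of flags which give the tableau $T$. Spaltenstein \cite[\S II.5]{Sp} showed that $\F_u^T$ is locally closed, smooth and irreducible, of dimension
\begin{equation}\label{dim}
d=\sum_{1\leq a<b\leq r}\lambda_b .
\end{equation}
The irreducible components of $\F_u$ are therefore the closures $\K^T=\overline{\F_u^T}$.

Fung \cite{Fu} proved that every $\K^T$ is smooth when $r=2$. Fresse and Melnikov \cite{FM1} found all the Jordan types with this property: they are $(\lambda_1,1,\dots,1)$, $(\lambda_1,\lambda_2)$, $(\lambda_1,\lambda_2,1)$ and $(2,2,2)$. For $u^2=0$ the singular components are classified in \cite{FM2}, and the geometry of the components is studied further in \cite{PS,FMS,Cu}. For general $u$, special families of components are treated in \cite{Fr,GZ,KP}.

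\subsection{The conjecture of Fresse and Melnikov}
\label{conjecture}
For an irreducible projective variety $X$ of dimension $d$, put
\[
b_m(X)=\dim H^m(X,\Q),\qquad P_X(x)=\sum_{m=0}^{2d}b_m(X)\,x^m .
\]
The Poincar\'e polynomial $P_X$ is \emph{palindromic} if $b_m=b_{2d-m}$ for all $m$. We say that $X$ \emph{satisfies Poincar\'e duality} if the pairing $(y,z)\mapsto\int_Xyz$ on $H^*(X,\Q)$ is nondegenerate. Smoothness implies Poincar\'e duality, which implies palindromicity.

\begin{con}[{\cite[Conjecture 1.4]{FM2}}]\label{FM}
A component $\K^T$ with palindromic Poincar\'e polynomial is smooth.
\end{con}

This is an analogue of the Carrell--Peterson theorem \cite{Ca} on Schubert varieties. It is proved in \cite{FM2} for $u^2=0$ and checked there for $n\leq 7$. The proof for $u^2=0$ uses the fact that the centralizer of $u$ has finitely many orbits on $\F_u$, which is false for general $u$.

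\subsection{Singularity and the Poincar\'e polynomial}
Our first criterion applies to every component.

\begin{thm}\label{first}
Let $T$ be a standard tableau of arbitrary shape. The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] The component $\K^T$ is smooth.
\item[\rm(b)] The Poincar\'e polynomial of $\K^T$ is palindromic and has no term of odd degree.
\item[\rm(c)] The component $\K^T$ satisfies Poincar\'e duality.
\end{itemize}
\end{thm}

Thus the Betti numbers of a component always decide whether it is singular. In particular, Conjecture \ref{FM} holds for every component which has a cell decomposition. The Betti numbers in \cite{FM2} were computed from such decompositions.

\subsection{A numerical criterion which allows odd cohomology}
\label{numerical}
Call a projective variety $X$ \emph{evenly pure} if, for every even $m$, Deligne's mixed Hodge structure on $H^m(X,\Q)$ is pure of weight $m$. A component is evenly pure if it has no odd cohomology. It is also evenly pure if its even cohomology is generated by Chern classes of algebraic vector bundles, whatever its odd cohomology may be (Lemma \ref{sufficient}). Set
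\[
\Delta(X)=\sum_{m=0}^{2d}(-1)^m(m-d)\,b_m(X).
\]
This number vanishes when $P_X$ is palindromic. Our main result is the following.

\begin{thm}\label{second}
Let $T$ be a standard tableau of arbitrary shape, and suppose that $\K^T$ is evenly pure. Then
\[
\Delta(\K^T)\ \geq\ \sum_{m\ \mathrm{odd}}b_m(\K^T),
\]
and the following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] The component $\K^T$ is smooth.
\item[\rm(b)] The Poincar\'e polynomial of $\K^T$ is palindromic.
\item[\rm(c)] $\Delta(\K^T)=0$.
\end{itemize}
\end{thm}

For example, the singular component of shape $(3,2,2)$ has even Betti numbers $1,6,18,28,22,8,1$ and no odd cohomology \cite[\S 6.2]{FM2}. This gives $\Delta=16$.

These theorems fall short of the full Conjecture \ref{FM}. They show that a counterexample must have both odd cohomology and impure even cohomology, but we do not exclude such a component. Without any purity assumption, we show in Proposition \ref{density} that counterexamples have density zero among the tableaux with a bounded number of rows.

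\subsection{Outline of the proofs}
Scaling the Jordan blocks separately gives an action of a torus on $\K^T$ with finitely many fixed points. We use this action in two steps.

Section \ref{sec-betti} leads from Betti numbers to Poincar\'e duality. For any evenly pure variety with such an action, we write $\Delta$ as a sum of two nonnegative terms. One measures the torsion in equivariant cohomology, and the other measures the failure of the hard Lefschetz theorem. The closest earlier result is due to Brion \cite{Br2}. He deduces Poincar\'e duality from palindromicity when the odd cohomology vanishes and all equivariant multiplicities are nonzero. Here both of these hypotheses become conclusions. We use intersection cohomology as Bj\"orner and Ekedahl do in \cite{BE}, and the Hodge--Riemann relations as Huh and Wang do in \cite[\S 2]{HW}.

Section \ref{sec-smooth} leads from Poincar\'e duality to smoothness. Duality forces the fixed loci of the subtori of codimension one to be disjoint unions of components of two-row Springer fibers. These are smooth by Fung's theorem, and the multiplicity of one smooth fixed point propagates along them to all the fixed points. The use of equivariant multiplicities and of subtori of codimension one to test smoothness or rational smoothness goes back to Kumar \cite{Ku} and Brion \cite{Br1}. Their criteria concern attractive fixed points, and the fixed points considered here need not be attractive.

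The theorems are deduced in Section \ref{sec-proof}. Section \ref{sec-further} contains the extension to other reductive groups and the density statement.

\subsection{Notation}
\label{notation}
Varieties are complex and reduced, and coefficients are rational. If $S$ is a torus, a \emph{projective $S$-variety} is a closed $S$-stable subvariety of the projective space of a representation of $S$. Its fixed locus is written $X^S$. We denote equivariant cohomology by $H^*_S$ and equivariant Borel--Moore homology by $H_*^S$; see \cite{Br2}. Characters of $S$ are written additively and regarded as linear forms in the polynomial ring $\Lambda=H_S^*(\mathrm{pt})$.

\section{From Betti numbers to Poincar\'e duality}
\label{sec-betti}

In this section $X$ is an irreducible projective $\C^*$-variety of dimension $d$ with finitely many fixed points, and $\omega\in H^2(X)$ is the hyperplane class.

\subsection{Facts from Hodge theory}
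\label{hodge}
We use the following known results.
\begin{itemize}
\item[(H1)] The weights of $H^m(X)$ are at most $m$. If $\widetilde X\to X$ is a projective resolution, the kernel of $H^m(X)\to H^m(\widetilde X)$ is $W_{m-1}H^m(X)$ \cite[\S 8.2]{De}.
\item[(H2)] The natural map $H^m(X)\to IH^m(X)$ to intersection cohomology is a morphism of mixed Hodge structures with the same kernel \cite{We}, \cite[Theorem 3.2.1]{dCM2}. It is compatible with multiplication by $\omega$ and with the intersection pairings.
\item[(H3)] For $m\leq d$, the map $\omega^{d-m}:IH^m(X)\to IH^{2d-m}(X)$ is bijective. Up to sign, the form $\langle y,\omega^{d-m}z\rangle$ polarizes the primitive part $\ker\omega^{d-m+1}\subset IH^m(X)$ \cite[Theorem 2.2.3]{dCM1}.
\end{itemize}

Write $H^*_{\C^*}(\mathrm{pt})=\Q[h]$. For $l$ large with respect to $m$ we have
\[
H^m_{\C^*}(X)=H^m(X_l),\qquad X_l=\big(X\times(\C^{l+1}\setminus 0)\big)/\C^* .
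\]
The variety $X_l$ is projective, and it is a locally trivial bundle over $\PP^l$ with fiber $X$. This gives a mixed Hodge structure on $H^m_{\C^*}(X)$. The $\Q[h]$-module $H^*_{\C^*}(X)$ is finitely generated. By the localization theorem, its torsion submodule is the kernel of the restriction to the fixed points.

\subsection{Sufficient conditions for even purity}

\begin{lem}\label{sufficient}
The variety $X$ is evenly pure in each of the following cases:
\begin{itemize}
\item[\rm(i)] $X$ has no odd cohomology;
\item[\rm(ii)] $X$ satisfies Poincar\'e duality;
\item[\rm(iii)] the ring $H^{\mathrm{even}}(X)$ is generated by Chern classes of algebraic vector bundles.
\end{itemize}
\end{lem}

\begin{proof}
(i) The Leray spectral sequence degenerates for parity reasons. Hence $H^*_{\C^*}(X)$ is free over $\Q[h]$ and maps onto $H^*(X)$. Being free, it embeds in the equivariant cohomology of the finite set $X^{\C^*}$, which is pure.

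(ii) The pairing $H^m(X)\otimes H^{2d-m}(X)\to H^{2d}(X)$ respects weights, and its target is pure of weight $2d$. So $W_{m-1}H^m(X)$ lies in its kernel.

(iii) A vector bundle twisted by a large power of $\cO(1)$ is pulled back from a Grassmannian. Hence, for even $m$, the space $H^m(X)$ is a quotient of the $m$-th cohomology of a product of Grassmannians.
\end{proof}

\subsection{The inequality and its case of equality}

\begin{prop}\label{inequality}
Suppose that $X$ is evenly pure. Then
\[
\Delta(X)\geq\sum_{m\ \mathrm{odd}}b_m(X).
\]
If $\Delta(X)=0$, then $X$ has no odd cohomology and satisfies Poincar\'e duality.
\end{prop}

\begin{proof}
Write $H^*_{\C^*}(X)=R\oplus N$, where $R$ is the even part and $N$ is the odd part.

\smallskip
(1) We first describe these two modules. The odd part restricts to zero on the fixed points, so it is a finitely generated torsion module:
\[
N=\bigoplus_{i=1}^s\Q[h]/(h^{k_i}),\qquad k_i\geq 1 .
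\]
Let $j_i$ be the degree, necessarily odd, of the generator of the $i$-th summand.

We claim that $R$ is torsion-free. The standard cells of $\PP^l$ give a filtration of $X_l$ by closed subsets with successive differences $X\times\C^i$. For even $m$, each group $H^m_c(X\times\C^i)=H^{m-2i}(X)(-i)$ is pure of weight $m$. The long exact sequences of the filtration then show that $H^m(X_l)$ is pure of weight $m$. Choose an equivariant projective resolution $\widetilde X\to X$. By (H1), applied to $\widetilde X_l\to X_l$, the module $R$ embeds in $H^*_{\C^*}(\widetilde X)$. The latter is free over $\Q[h]$ because $\widetilde X$ is smooth and projective. This proves the claim.

\smallskip
(2) Consider the Gysin sequence
\[
H^{m-2}_{\C^*}(X)\xrightarrow{\ h\ }H^m_{\C^*}(X)\longrightarrow H^m(X)\longrightarrow H^{m-1}_{\C^*}(X)\xrightarrow{\ h\ }H^{m+1}_{\C^*}(X).
\]
Let $A\subset H^{\mathrm{even}}(X)$ be the image of $R$, and put $a_m=\dim A^m$. Since $h$ is injective on $R$, we obtain
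\[
H^{\mathrm{odd}}(X)\cong N/hN,\qquad H^{\mathrm{even}}(X)/A\cong\ker(h:N\to N).
\]
The second isomorphism lowers degrees by one. Therefore
\[
P_X(x)=\sum_m a_mx^m+\sum_{i=1}^s\big(x^{j_i}+x^{j_i+2k_i-1}\big).
\]
In particular $s$ is the sum of the odd Betti numbers, and
\begin{equation}\label{delta}
\Delta(X)=\sum_{m<d}(d-m)(a_{2d-m}-a_m)+\sum_{i=1}^s(2k_i-1).
\end{equation}
The subalgebra $A$ contains $\omega$, because $\cO(1)$ is an equivariant line bundle. By even purity and (H2), $A$ embeds in $IH^*(X)$. By (H3), the map $\omega^{d-m}:A^m\to A^{2d-m}$ is then injective for $m\leq d$. Thus every term of the first sum in (\ref{delta}) is nonnegative, and $\Delta(X)\geq s$.

\smallskip
(3) Suppose that $\Delta(X)=0$. Then $s=0$, so $H^*(X)=A$, and all the maps $\omega^{d-m}:A^m\to A^{2d-m}$ are bijective. For $m\leq d$ this gives the Lefschetz decomposition
\[
A^m=\bigoplus_{i\geq0}\omega^i A_0^{m-2i},\qquad A_0^j=\ker\big(\omega^{d-j+1}:A^j\to A^{2d-j+2}\big).
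\]
It is orthogonal for the form $\int_X\omega^{d-m}yz$. By (H2), $A_0^j$ is a sub-Hodge structure of the primitive part of $IH^j(X)$. A polarization remains nondegenerate on a sub-Hodge structure, so by (H3) the form is nondegenerate on each summand. Hence the pairing between $A^m$ and $A^{2d-m}=\omega^{d-m}A^m$ is perfect.
\end{proof}

\section{From Poincar\'e duality to smoothness}
\label{sec-smooth}

In this section $S$ is a torus, and $X$ is an irreducible projective $S$-variety of dimension $d$ with $X^S$ finite. A general one-parameter subgroup of $S$ has the same fixed points, so Section \ref{sec-betti} applies to $X$. For a nonzero character $\alpha$, let $S_\alpha$ be the identity component of $\ker\alpha$, and let $\Lambda_\alpha$ be the localization of $\Lambda$ at the prime ideal $(\alpha)$.

\subsection{Poles of equivariant multiplicities}
\label{multiplicities}
For a subtorus $S'\subset S$, the localization theorem states that $H_*^S(X^{S'})\to H_*^S(X)$ becomes bijective after inverting finitely many characters which are nontrivial on $S'$ \cite{Br2}. Taking $S'=S$, we can write uniquely
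\[
[X]=\sum_{p\in X^S}e_p(X)\,[p].
\]
The \emph{equivariant multiplicity} $e_p(X)$ is a homogeneous rational function of degree $-d$, whose denominator is a product of characters. If $X$ is smooth at $p$, then $e_p(X)$ is, up to sign, the inverse of the product of the weights of $T_pX$.

\begin{lem}\label{poles}
Let $Z$ be a connected component of $X^{S_\alpha}$, of dimension $k$.
\begin{itemize}
\item[\rm(a)] For every $p\in Z^S$ we have $\alpha^ke_p(X)\in\Lambda_\alpha$.
\item[\rm(b)] If $Z$ is irreducible, there is $f\in\Lambda_\alpha$ such that
\[
\alpha^ke_p(X)\equiv f\,\alpha^ke_p(Z)\pmod{\alpha\Lambda_\alpha}\qquad\text{for all }p\in Z^S .
\]
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $\alpha$ is primitive, and write $S=S_\alpha\times\C^*$ with $\alpha$ the second projection. Then $H_*^S(Z)=H^*_{S_\alpha}(\mathrm{pt})\otimes H_*^{\C^*}(Z)$. After tensoring with $\Lambda_\alpha$, the class $[X]$ is a sum of classes supported on the connected components of $X^{S_\alpha}$. The summand supported on $Z$ is a $\Lambda_\alpha$-linear combination of classes $\zeta\in H_m^{\C^*}(Z)$ with $m\leq 2k$.

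For degree reasons, the coefficient of $[p]$ in $\zeta$ is zero if $m$ is odd, and is a rational multiple of $\alpha^{-m/2}$ if $m$ is even. This proves (a). After multiplying by $\alpha^k$ and reducing modulo $\alpha$, only the classes with $m=2k$ contribute. If $Z$ is irreducible, these are multiples of $[Z]$. This proves (b).
\end{proof}

\subsection{Fixed loci under Poincar\'e duality}
It is classical that Poincar\'e duality passes to the fixed loci of tori \cite{CS1}. We need only the following form of this fact.

\begin{lem}\label{fixed}
Suppose that $X$ satisfies Poincar\'e duality. Then, for every subtorus $S'\subset S$, the connected components of $X^{S'}$ are irreducible. Moreover $e_p(X)\neq0$ for every $p\in X^S$.
\end{lem}

\begin{proof}
By Lemma \ref{sufficient}(ii) and Proposition \ref{inequality}, $X$ has no odd cohomology. So $H^*_{S'}(X)$ and $H_*^{S'}(X)$ are free over $H^*_{S'}(\mathrm{pt})$, and they reduce to $H^*(X)$ and $H_*(X)$ modulo the augmentation ideal. By the graded Nakayama lemma, $[X]$ generates $H_*^{S'}(X)$ as a module over $H^*_{S'}(X)$.

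Let $K$ be the fraction field of $H^*_{S'}(\mathrm{pt})$. By localization and the projection formula, $[X]$ generates $H_*(X^{S'})\otimes K$ as a module over $H^*(X^{S'})\otimes K$. For $S'=S$, this says that no $e_p(X)$ vanishes. For a connected component $Z$ of $X^{S'}$, it implies that
\begin{equation}\label{cyclic}
\dim\ H_*(Z)\big/\big(H^{>0}(Z)\cap H_*(Z)\big)\leq1 ,
\end{equation}
where $\cap$ is the cap product.

Let $Z_1,\dots,Z_c$ be the irreducible components of $Z$, and let $U_i$ be the complement in $Z$ of the $Z_j$ with $j\neq i$. Restricting to $U_i$ and keeping the part of top degree gives a map
\[
H_*(Z)\longrightarrow\bigoplus_{i=1}^cH^{BM}_{2\dim U_i}(U_i)=\Q^c .
\]
It sends the classes $[Z_i]$ to a basis. It vanishes on $H^{>0}(Z)\cap H_*(Z)$, since $U_i$ has no Borel--Moore homology above degree $2\dim U_i$. By (\ref{cyclic}), $c=1$.
\end{proof}

\subsection{A criterion of smoothness}
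\label{admissible}
Let $M$ be a projective $S$-variety of pure dimension $d$ with $M^S$ finite. Let $\Phi$ be a finite set of nonzero, pairwise nonproportional characters. For $\alpha\in\Phi$ and $p\in M^S$, let $d_\alpha(p)$ be the dimension of the connected component of $M^{S_\alpha}$ which contains $p$, and put
\[
D_\alpha(p)=\prod_{\beta\in\Phi\setminus\{\alpha\}}\beta^{\,d_\beta(p)} .
\]
We call $M$ \emph{admissible} if $\Phi$ can be chosen so that the following conditions hold.
\begin{itemize}
\item[(A1)] A subtorus of codimension one which is not one of the $S_\alpha$, $\alpha\in\Phi$, has finitely many fixed points on $M$.
\item[(A2)] For $\alpha\in\Phi$, the irreducible components of $M^{S_\alpha}$ are smooth, and their tangent weights at the $S$-fixed points are $\pm\alpha$.
\item[(A3)] We have $\sum_{\alpha\in\Phi}d_\alpha(p)=d$ for all $p\in M^S$. If $p,q\in M^S$ lie in the same connected component of $M^{S_\alpha}$, then $D_\alpha(p)\equiv\pm D_\alpha(q)\pmod\alpha$.
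\item[(A4)] Each irreducible component of $M$ is smooth at one of its $S$-fixed points.
\end{itemize}

\begin{prop}\label{criterion}
Let $X$ be an irreducible component of an admissible variety $M$. If $X$ satisfies Poincar\'e duality, then $X$ is smooth.
\end{prop}

\begin{proof}
For $p\in X^S$ and $\alpha\in\Phi$, let $Z_\alpha(p)$ be the connected component of $X^{S_\alpha}$ which contains $p$. It is irreducible by Lemma \ref{fixed}.

\smallskip
(1) By Lemma \ref{poles}(a) and (A1), the function $e_p(X)\prod_{\alpha\in\Phi}\alpha^{\dim Z_\alpha(p)}$ is a polynomial. It is nonzero by Lemma \ref{fixed}, so its degree is nonnegative. Together with (A3), this gives
\[
d\leq\sum_{\alpha\in\Phi}\dim Z_\alpha(p)\leq\sum_{\alpha\in\Phi}d_\alpha(p)=d .
\]
Hence $\dim Z_\alpha(p)=d_\alpha(p)$, and $Z_\alpha(p)$ is an irreducible component of $M^{S_\alpha}$. By (A2) it is smooth, with tangent weights $\pm\alpha$. Moreover
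\[
e_p(X)=c_p\prod_{\alpha\in\Phi}\alpha^{-d_\alpha(p)}\qquad\text{for some }c_p\in\Q\setminus\{0\}.
\]

\smallskip
(2) We show that $|c_p|=1$ for all $p$. Let $q$ be a fixed point of $Z_\alpha(p)$. Lemma \ref{poles}(b) gives
\[
c_p/D_\alpha(p)\equiv\pm\, c_q/D_\alpha(q)\pmod{\alpha\Lambda_\alpha},
\]
so $|c_p|=|c_q|$ by (A3). Thus, for every subtorus $S'$ of codimension one, the function $p\mapsto|c_p|$ extends to a locally constant function on $X^{S'}$.

The module $H^*_S(X)$ is free over $\Lambda$. By the Chang--Skjelbred lemma \cite{CS2}, its image in $H^*_S(X^S)$ is the intersection of the images of the rings $H^*_S(X^{S'})$, with $S'$ of codimension one. So our function comes from $H^0_S(X)$, which means that it is constant.

By (A4), $X$ is smooth at some fixed point $p_0$. Its tangent space there is the direct sum of the tangent spaces of the $Z_\alpha(p_0)$. Hence $|c_{p_0}|=1$.

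\smallskip
(3) Fix $p\in X^S$ and an $S$-stable affine open neighborhood $U$ of $p$ in $X$. For each $\alpha\in\Phi$, choose $d_\alpha(p)$ eigenvectors of $S$ in $\C[U]$ which restrict to a regular system of parameters of $Z_\alpha(p)$ at $p$. Their weights are $\pm\alpha$. Altogether we get $d$ functions $f_1,\dots,f_d$. Let $Y\subset U$ be their common zero set.

We claim that $p$ is isolated in $Y$. Otherwise, $Y$ contains an irreducible $S$-stable closed subset of positive dimension through $p$. On such a subset, choose a nonzero eigenfunction vanishing at $p$. An irreducible component of its zero set through $p$ is $S$-stable and has dimension one less. Repeating this, we find an irreducible $S$-stable curve in $Y$ through $p$. This curve is fixed pointwise by a subtorus of codimension one, so by (A1) it lies in some $Z_\alpha(p)$. This contradicts the choice of the $f_i$.

Remove from $U$ the other components of $Y$. The $f_i$ vanish at all fixed points, so $p$ is now the only fixed point in $U$. The tuple $(f_1,\dots,f_d)$ is an invariant section of an equivariant vector bundle $U\times E$, where the product of the weights of $E$ is $\pm\prod_\alpha\alpha^{d_\alpha(p)}$. This section vanishes only at $p$. By \cite[\S 7.1 and \S 14.1]{Ful},
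\[
\prod_{\alpha\in\Phi}\alpha^{d_\alpha(p)}\cdot[U]=\pm\,\mu\,[p]\qquad\text{in }H_*^S(U),
\]
where $\mu$ is the Samuel multiplicity of the ideal $(f_1,\dots,f_d)$ in $\cO_{X,p}$. Therefore $\mu=|c_p|=1$.

The multiplicity of the maximal ideal of $\cO_{X,p}$ is at most $\mu$, and a point of multiplicity one on a variety is smooth \cite[\S 7.2]{Ful}. So $X$ is smooth at every fixed point. The singular locus of $X$ is projective and $S$-stable. It has no fixed point, hence it is empty.
\end{proof}

\section{On the components of $\F_u$}
\label{sec-proof}

\subsection{The torus of the Jordan blocks}
\label{torus}
Write $V=V^1\oplus\dots\oplus V^r$, where $V^a$ is a Jordan block of size $\lambda_a$. Let $S=(\C^*)^r$ act on $V^a$ through its $a$-th coordinate $\varepsilon_a$. This action commutes with $u$, so $S$ acts on $\F_u$ and on each $\K^T$.

\begin{lem}\label{springer}
The $S$-variety $\F_u$ is admissible, with $\Phi=\{\varepsilon_a-\varepsilon_b:a<b\}$.
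\end{lem}

\begin{proof}
A flag is fixed by a subtorus $S'$ if and only if it is obtained by shuffling complete flags of the weight spaces of $S'$ in $V$. Hence $\F_u^{S'}$ is a finite disjoint union of copies of the product of the Springer fibers of these weight spaces. The Springer fiber of a single Jordan block is a point. So $\F_u^{S'}$ is finite when the $\varepsilon_a$ are pairwise distinct on $S'$. This shows that $\F_u^S$ is finite and proves (A1).

Let $\alpha=\varepsilon_a-\varepsilon_b$ with $a<b$. Then $\F_u^{S_\alpha}$ is a disjoint union of copies of the Springer fiber of $V^a\oplus V^b$. This fiber has pure dimension $\lambda_b$, and its irreducible components are smooth by \cite{Fu}. The weights of $S$ on $\mathrm{End}(V^a\oplus V^b)$ are $0$ and $\pm\alpha$. The weight $0$ cannot occur in the tangent space of a smooth component, because the fixed points are isolated. This proves (A2).

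The numbers $d_\alpha(p)=\lambda_b$ do not depend on $p$, and their sum is $d$ by (\ref{dim}). This proves (A3).

Finally, let $\lambda_a(i)$ be the number of entries not exceeding $i$ in the $a$-th row of $T$. The flag given by
\begin{equation}\label{flag}
V_i=\bigoplus_{a=1}^r\big(V^a\cap\ker u^{\lambda_a(i)}\big)
\end{equation}
is fixed by $S$. It lies in $\F_u^T$, which is a smooth open subset of $\K^T$. This proves (A4).
\end{proof}

\subsection{Proof of Theorems \ref{first} and \ref{second}}
\label{proofs}
We begin with Theorem \ref{second}. The inequality is given by Proposition \ref{inequality}, and the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. If (c) holds, then $\K^T$ satisfies Poincar\'e duality by Proposition \ref{inequality}. It is then smooth by Lemma \ref{springer} and Proposition \ref{criterion}.

We turn to Theorem \ref{first}, where (a)$\Rightarrow$(c) is clear. If (c) holds, the Poincar\'e polynomial is palindromic, and the odd cohomology vanishes by Lemma \ref{sufficient}(ii) and Proposition \ref{inequality}. This is (b). If (b) holds, then $\K^T$ is evenly pure by Lemma \ref{sufficient}(i), hence smooth by Theorem \ref{second}. \hfill$\Box$

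\section{Further results}
\label{sec-further}

\subsection{Minuscule convolution fibers}
\label{convolution}
Let $G$ be a connected reductive group with maximal torus $S$ and Weyl group $W$. Let $\Phi$ be a set of positive roots, with half-sum $\rho$. Put $\cO=\C[[t]]$ and $\mathrm{Gr}_G=G(\C((t)))/G(\cO)$. A coweight $\nu$ defines a point $t^\nu\in\mathrm{Gr}_G$, and any two points $L,L'$ have a relative position $\inv(L,L')$, which is a dominant coweight. Fix dominant minuscule coweights $\mu_1,\dots,\mu_n$ and a dominant coweight $\lambda$. Set
\[
\mathcal{T}=\{(L_0,\dots,L_n):L_0=t^0,\ \inv(L_{i-1},L_i)=\mu_i\},\qquad M=\{L_\bullet\in\mathcal T:L_n=t^\lambda\}.
\]
The variety $\mathcal T$ is an iterated bundle of partial flag varieties of $G$. By a theorem of Haines \cite[Theorem 1.1]{Ha}, $M$ has pure dimension $d=\langle\rho,\sum_i\mu_i-\lambda\rangle$ when it is nonempty. For general linear groups, these varieties include the Springer fibers and their analogues for partial flags, the Spaltenstein varieties \cite{Ha}.

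\begin{thm}\label{third}
Theorems \ref{first} and \ref{second} remain true when $\K^T$ is replaced by any irreducible component of $M$.
\end{thm}

\begin{proof}
By the argument of \ref{proofs}, it suffices to show that $M$ is admissible. A fixed point $p\in M^S$ is a path from $0$ to $\lambda$ with steps $\gamma_i\in W\mu_i$, so $M^S$ is finite. For $\alpha\in\Phi$, let $m_\alpha(p)$ be the number of indices $i$ with $\langle\alpha,\gamma_i\rangle\neq0$. The weights of $T_p\mathcal T$ are roots, and $\pm\alpha$ occur $m_\alpha(p)$ times in total.

The fixed locus of a subtorus on $\mathrm{Gr}_G$ is the affine Grassmannian of its centralizer. This gives (A1). The centralizer of $S_\alpha$ has adjoint group $PGL_2$, and each step $\gamma_i$ maps either to zero or to a minuscule coweight of $PGL_2$. Hence the connected component of $p$ in $M^{S_\alpha}$ is a convolution fiber for $PGL_2$, with $m_\alpha(p)$ steps and with end points at distance $\langle\alpha,\lambda\rangle$. This is a two-row Springer fiber, of dimension
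\[
d_\alpha(p)=\tfrac12\big(m_\alpha(p)-\langle\alpha,\lambda\rangle\big).
\]
So (A2) follows from \cite{Fu}.

Since $\sum_\alpha m_\alpha(p)=\sum_i\langle2\rho,\mu_i\rangle$, we have $\sum_\alpha d_\alpha(p)=d$. Suppose that $p$ and $q$ lie in the same connected component of $M^{S_\alpha}$. Then $T_p\mathcal T$ and $T_q\mathcal T$ are isomorphic as $S_\alpha$-modules. Compare the products of their nonzero weights and cancel $\prod_{\beta\neq\alpha}\beta^{\langle\beta,\lambda\rangle}$. We get $D_\alpha(p)^2\equiv\pm D_\alpha(q)^2\pmod\alpha$. As $\Lambda/(\alpha)$ is a polynomial ring over $\Q$, the sign is $+$ and (A3) follows.

For (A4) we use the description of the components by dominant paths, as in \cite{Ha,FKK}. Partition $\mathcal T$ and $M$ into locally closed subsets $\mathcal T_\nu$ and $M_\nu$, according to the sequence $\nu_i=\inv(L_0,L_i)$. The stabilizer of $t^{\nu_{i-1}}$ in $G(\cO)$ acts on the flag variety $\{L:\inv(t^{\nu_{i-1}},L)=\mu_i\}$ through a parabolic subgroup. Since $\mu_i$ is minuscule, each orbit contains exactly one point $t^{\nu_{i-1}+\gamma}$ with $\gamma\in W\mu_i$ and $\nu_{i-1}+\gamma$ dominant. A nonempty $\mathcal T_\nu$ is therefore an iterated bundle of such orbits. It is smooth and connected, and it contains the fixed point $(t^{\nu_i})_i$.

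The set $M_\nu$ is a fiber of the equivariant map $\mathcal T_\nu\to G(\cO)t^\lambda$, and the stabilizer of $t^\lambda$ is connected. So $M_\nu$ is smooth and connected as well. Each component of $M$ contains some nonempty $M_\nu$ as an open subset, and (A4) follows.
\end{proof}

\subsection{Density of the possible exceptions to the conjecture}
\label{exceptions}
We return to Springer fibers and make no assumption of purity.

\begin{prop}\label{density}
Fix $r\geq3$. Among the standard tableaux with $n$ boxes and at most $r$ rows, the proportion for which $\K^T$ has a palindromic Poincar\'e polynomial is $O(n^{-1/2})$. In particular, the same bound holds for the proportion of counterexamples to Conjecture \ref{FM}.
\end{prop}

Encode $T$ by the word $w$ whose $i$-th letter is the index of the row containing $i$. These are the \emph{lattice words} in the letters $1,\dots,r$. Write $\K^w$ for $\K^T$ and $P_w$ for its Poincar\'e polynomial. Call a lattice word \emph{balanced} if all $r$ letters occur in it equally often. Inserting or deleting a balanced factor preserves the property of being a lattice word.

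\begin{lem}\label{product}
Let $w=w'w''$ be a lattice word. Let $g$ be a balanced word such that $\K^g$ has no odd cohomology. Then $P_{w'gw''}=P_wP_g$.
\end{lem}

\begin{proof}
Regard the points of $\K^w$ as chains of lattices
\[
\cO^r=L_0\subset\dots\subset L_n=\bigoplus_at^{-\lambda_a}\cO,
\]
with $u$ acting as $t$. Let $i$ be the length of $w'$, and let $\ell$ be the number of occurrences of each letter in $g$. The $\cO/t^\ell$-module $t^{-\ell}L_i/L_i$ is free of rank $r$, and $\K^g$ is stable under its automorphism group $GL_r(\cO/t^\ell)$. Consider the chains
\[
L_0\subset\dots\subset L_i=L'_0\subset\dots\subset L'_{r\ell}=t^{-\ell}L_i\subset t^{-\ell}L_{i+1}\subset\dots\subset t^{-\ell}L_n
\]
with $L_\bullet\in\K^w$ and $L'_\bullet/L_i\in\K^g$. They form an irreducible projective variety $Y$, which is a bundle over $\K^w$ with fiber $\K^g$. By (\ref{dim}), $Y$ has the dimension of the Springer fiber containing it, so it is a component.

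At a general point of $Y$, let $\nu$ and $\kappa$ be the Jordan types of $L_i/L_0$ and $L'_k/L_i$. The type of $L'_k/L_0$ is at most $\nu+\kappa$ in the dominance order. Equality holds if $L'_\bullet/L_i$ is the flag (\ref{flag}) for $g$, taken in a basis $(v_a)$ of $L_i$ such that $(t^{\nu_a}v_a)$ is a basis of $L_0$. By semicontinuity, equality holds generically. The type of $t^{-\ell}L_j/L_0$ is that of $L_j/L_0$ plus $(\ell,\dots,\ell)$. Hence $Y=\K^{w'gw''}$.

The structure group of the bundle is connected, and neither its classifying space nor $\K^g$ has odd cohomology. So $H^*(Y)\to H^*(\K^g)$ is surjective, and the Leray--Hirsch theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
There is a balanced word $g$ such that $\K^g$ has no odd cohomology and $P_g$ is not palindromic. For $r\geq4$ take $g=1122\cdots rr$, by \cite[Theorems 1.2, 1.3 and \S 3]{FM2}. For $r=3$ take $g=112213323$, by \cite[\S 6.2 and Proposition 6.1]{FM2}. Let $g_0$ be the power of $12\cdots r$ with the same length as $g$. Then $\K^{g_0}$ is a product of flag varieties.

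Cut a word of length $n$ into consecutive blocks of the length of $g$, leaving a shorter remainder. Call a block \emph{special} if it equals $g$ or $g_0$. By Chernoff's inequality, there is $c>0$ such that only an exponentially small proportion of all $r^n$ words have fewer than $cn$ special blocks. By Schur--Weyl duality, at least $r^n/(n+1)^{r^2}$ of these $r^n$ words are lattice words. So we may restrict attention to lattice words with at least $cn$ special blocks.

Group these words into classes, within which the special blocks may be changed freely between $g$ and $g_0$. Consider a class with $k$ special blocks, and let $\bar w$ be the word left after deleting them. By Lemma \ref{product}, a word of this class with $j$ blocks equal to $g$ has Poincar\'e polynomial $P_{\bar w}P_g^jP_{g_0}^{k-j}$.

The map $P\mapsto P(x)/\big(x^{\deg P}P(1/x)\big)$ is multiplicative. It sends palindromic polynomials to $1$, and it sends $P_g$ to a nonconstant function. Hence at most one value of $j$ gives a palindromic polynomial. This value accounts for a proportion $2^{-k}\binom kj=O(k^{-1/2})$ of the class, and $k\geq cn$.
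\end{proof}

\section*{Index of notation}

\noindent\ref{intro}\quad $V$, $u$, $\lambda$, $r$, $d$, $\F_u$, $\F_u^T$, $\K^T$

\noindent\ref{conjecture}\quad $b_m(X)$, $P_X$

\noindent\ref{numerical}\quad evenly pure, $\Delta(X)$

\noindent\ref{notation}\quad $X^S$, $H^*_S$, $H_*^S$, $\Lambda$

\noindent\ref{sec-smooth}\quad $S_\alpha$, $\Lambda_\alpha$

\noindent\ref{multiplicities}\quad $e_p(X)$

\noindent\ref{admissible}\quad $\Phi$, $d_\alpha(p)$, $D_\alpha(p)$, admissible

\noindent\ref{exceptions}\quad $\K^w$, $P_w$

\begin{thebibliography}{dCM2}

\bibitem[BE]{BE} A. Bj\"orner, T. Ekedahl, \emph{On the shape of Bruhat intervals}, Ann. of Math. 170 (2009).

\bibitem[Br1]{Br1} M. Brion, \emph{Rational smoothness and fixed points of torus actions}, Transform. Groups 4 (1999).

\bibitem[Br2]{Br2} M. Brion, \emph{Poincar\'e duality and equivariant (co)homology}, Michigan Math. J. 48 (2000).

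\bibitem[Ca]{Ca} J. B. Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. 56, Part 1 (1994).

\bibitem[CS1]{CS1} T. Chang, T. Skjelbred, \emph{Group actions on Poincar\'e duality spaces}, Bull. Amer. Math. Soc. 78 (1972).

\bibitem[CS2]{CS2} T. Chang, T. Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. 100 (1974).

\bibitem[Cu]{Cu} M. Cummings, \emph{Webs and smooth components of two column Springer fibers}, arXiv:2602.16910.

\bibitem[dCM1]{dCM1} M. A. de Cataldo, L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[dCM2]{dCM2} M. A. de Cataldo, L. Migliorini, \emph{Hodge-theoretic aspects of the Decomposition Theorem}, arXiv:0710.2708.

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

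\bibitem[FKK]{FKK} B. Fontaine, J. Kamnitzer, G. Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. 149 (2013).

\bibitem[Fr]{Fr} L. Fresse, \emph{On the singularity of some special components of Springer fibers}, arXiv:1004.4839.

\bibitem[FM1]{FM1} L. Fresse, A. Melnikov, \emph{On the singularity of the irreducible components of a Springer fiber in $\mathfrak{sl}_n$}, Selecta Math. 16 (2010), 393--418.

\bibitem[FM2]{FM2} L. Fresse, A. Melnikov, \emph{Some characterizations of singular components of Springer fibers in the two-column case}, arXiv:0909.4008.

\bibitem[FMS]{FMS} L. Fresse, A. Melnikov, S. Sakas-Obeid, \emph{On the structure of smooth components of Springer fibers}, Proc. Amer. Math. Soc. 143 (2015), 2301--2315.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Fu]{Fu} F. Fung, \emph{On the topology of components of some Springer fibers and their relation to Kazhdan--Lusztig theory}, Adv. Math. 178 (2003).

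\bibitem[GZ]{GZ} W. Graham, R. Zierau, \emph{Smooth components of Springer fibers}, Ann. Inst. Fourier 61 (2011), 2139--2182.

\bibitem[Ha]{Ha} T. J. Haines, \emph{Equidimensionality of convolution morphisms and applications to saturation problems}, Adv. Math. 207 (2006).

\bibitem[HW]{HW} J. Huh, B. Wang, \emph{Lefschetz classes on projective varieties}, arXiv:1609.08808.

\bibitem[KP]{KP} S. N. Karp, M. E. Precup, \emph{Richardson tableaux and components of Springer fibers equal to Richardson varieties}, arXiv:2506.20792.

\bibitem[Ku]{Ku} S. Kumar, \emph{The nil Hecke ring and singularity of Schubert varieties}, Invent. Math. 123 (1996).

\bibitem[PS]{PS} N. Perrin, E. Smirnov, \emph{Springer fiber components in the two columns case for types $A$ and $D$ are normal}, Bull. Soc. Math. France 140 (2012).

\bibitem[Sp]{Sp} N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

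\bibitem[We]{We} A. Weber, \emph{Pure homology of algebraic varieties}, Topology 43 (2004).

\end{thebibliography}

\end{document}
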